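\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem*{Conv}{Conventions}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{MThm1}{Main Theorem 1}
\newtheorem*{MThm2}{Main Theorem 2}
\newtheorem*{MThm3}{Main Theorem 3}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Zg}{Zg}
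\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fmod}{mod}

\title[The scope of the classification via atom spectrum]
{The exact scope of the classification of subcategories via atom spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the skeletally small abelian categories whose Serre subcategories are classified by the open subsets of the atom spectrum. They need not be noetherian, and the noetherian ones are exactly those with sober atom spectrum. We then show that a topological space is the atom spectrum of a Grothendieck category if and only if all of its points are locally closed, and that the category can be chosen so that the space classifies its localizing subcategories. This solves a problem of Kanda. We also determine the atom spectra of noetherian abelian categories among Alexandroff spaces, second countable spaces, and compact Hausdorff spaces.
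\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gabriel \cite{Gabriel} described the Serre subcategories of finitely generated modules over a commutative noetherian ring by means of prime ideals. Herzog \cite{Herzog} and Krause \cite{Krause} gave a description for every skeletally small abelian category $\mcA$, using the Ziegler spectrum of its ind-completion $\Ind\mcA$. The points of that space are injective objects, which usually lie outside $\mcA$. The atom spectrum $\ASpec\mcA$ is built from objects of $\mcA$ itself, and Kanda proved that it suffices in the noetherian case.

\begin{Thm}[Kanda {\cite[Theorems 4.3, 5.5, and 5.9]{K1}}]\label{Thm:Kanda}
If $\mcA$ is a noetherian abelian category, then taking atom supports is a bijection from the Serre subcategories of $\mcA$ to the open subsets of $\ASpec\mcA$. If $\mcG$ is a locally noetherian Grothendieck category, then the open subsets of $\ASpec\mcG$ correspond bijectively to the localizing subcategories of $\mcG$, and $\ASpec\mcG$ is homeomorphic to the Ziegler spectrum of $\mcG$.
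\end{Thm}

We ask for which categories this classification holds, and which spaces occur in it. Let us say that $\mcA$ is \emph{classified by atoms} if the first conclusion of Theorem \ref{Thm:Kanda} holds for $\mcA$. For a Serre subcategory $\mcX$, an object is \emph{$\mcX$-critical} if it is not in $\mcX$ while all its proper quotients are. Our first result replaces the noetherian hypothesis by a strictly weaker one which is also necessary. It also gives a converse to Theorem \ref{Thm:Kanda}.

\begin{MThm1}[Theorems \ref{Thm:criterion}, \ref{Thm:noetherian}, and \ref{Thm:poset}]
Let $\mcA$ be a skeletally small abelian category.
\begin{enumerate}
\item $\mcA$ is classified by atoms if and only if an $\mcX$-critical object exists whenever $\mcX$ is maximal among the Serre subcategories not containing some fixed object. In this case $\ASpec\mcA$ is the subspace of locally closed points of the Ziegler spectrum of $\Ind\mcA$.
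\item $\mcA$ is noetherian if and only if it is classified by atoms and $\ASpec\mcA$ is sober, if and only if $\ASpec\mcA$ is the whole Ziegler spectrum of $\Ind\mcA$.
\item Every partially ordered set, with its Alexandroff topology, is the atom spectrum of a category classified by atoms. If it has no maximal element, then this category has no nonzero noetherian object.
\end{enumerate}
\end{MThm1}

We turn to the spaces. Kanda \cite[Theorem 1.2]{K2} realized every $T_0$ Alexandroff space as the atom spectrum of a Grothendieck category, and stated the characterization of all such atom spectra as an open problem \cite[Section 1]{K2}. Recently Harsu and Hyry \cite{HH} showed that the atom spectrum of the category of sheaves of vector spaces on a space is its sobrification with the Skula topology. These spaces are all Hausdorff and zero-dimensional. Our second result solves the problem, and shows that the classification of localizing subcategories occurs on every possible atom spectrum. A space is called a \emph{$T_D$-space} if each of its points is locally closed.

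\begin{MThm2}[Theorem \ref{Thm:GX} and Corollary \ref{Cor:TD}]
The following conditions on a topological space $X$ are equivalent.
\begin{enumerate}
\item $X$ is a $T_D$-space.
\item $X$ is the atom spectrum of a Grothendieck category.
\item $X$ is the atom spectrum of a Grothendieck category in which taking atom supports is a bijection from localizing subcategories to open subsets.
\end{enumerate}
Moreover, an arbitrary topological space $X$ is the Gabriel spectrum of a Grothendieck category whose lattice of localizing subcategories is the lattice of open subsets of $X$.
\end{MThm2}

In the setting of Theorem \ref{Thm:Kanda} itself, it is known that the specialization order of the atom spectrum satisfies the ascending chain condition, and that every finite partially ordered set occurs (\cite[Theorem 1.4]{K2}; see also \cite{K4}). Our third result settles the question for all partially ordered sets and for two further classes of spaces.

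\begin{MThm3}[Theorems \ref{Thm:poset}, \ref{Thm:countable}, and \ref{Thm:Skula}]
Call a space \emph{realizable} if it is the atom spectrum of a noetherian abelian category.
\begin{enumerate}
\item A partially ordered set is the specialization order of a realizable space if and only if it satisfies the ascending chain condition. In this case its Alexandroff topology is realizable.
\item A second countable space is realizable if and only if it is scattered and has a basis of compact open subsets.
\item A compact Hausdorff space is realizable if and only if it is a Skula space.
\end{enumerate}
\end{MThm3}

Since $\mcA$ and $\Ind\mcA$ have the same atom spectrum for noetherian $\mcA$ \cite[Proposition 5.3]{K1}, Main Theorem 3 applies equally to locally noetherian Grothendieck categories. Part (3) shows that the countability assumption in (2) cannot be dropped (Corollary \ref{Cor:nonreal}). We do not obtain a description of all realizable spaces.

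\begin{Conv}
Subcategories are full and closed under isomorphisms. A noetherian abelian category is a skeletally small one all of whose objects are noetherian. We fix a field $k$. Compact spaces need not be Hausdorff, and $\cl$ denotes closure. A point $x$ is locally closed if and only if $U\setminus\{x\}$ is open for some open $U\ni x$. A space is \emph{scattered} if every nonempty subspace (equivalently, every nonempty closed subspace) has an isolated point. It is \emph{sober} if every irreducible closed subset is the closure of a unique point. Scattered spaces are sober, since they are $T_0$ and an isolated point of an irreducible space is dense. In the specialization order, $x\leq y$ means that every open set containing $x$ contains $y$.
\end{Conv}

\section{Monoform objects and critical objects}
\label{sec:critical}

In this section $\mcA$ is a skeletally small abelian category or a Grothendieck category. We begin with the definitions of \cite{K1}.

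A nonzero object $H$ is \emph{monoform} if $H$ and $H/N$ have no common nonzero subobject whenever $0\neq N\subset H$. Having a common nonzero subobject is an equivalence relation on monoform objects. Its classes $\overline{H}$ are the \emph{atoms}, and they form the set $\ASpec\mcA$. The \emph{atom support} $\ASupp M$ consists of the atoms of the monoform subquotients of $M$. A set $\Phi$ of atoms is \emph{open} if each of its elements has a representative $H$ with $\ASupp H\subset\Phi$. We put
\[
\ASupp\mcX=\bigcup_{M\in\mcX}\ASupp M,\qquad
\ASupp^{-1}\Phi=\{M\mid\ASupp M\subset\Phi\}.
\]

\begin{Prop}[{\cite[Propositions 2.2, 2.4, 2.6, 3.3, and 3.9]{K1}}]\label{Prop:basic}\leavevmode
\begin{enumerate}
\item A monoform object is uniform, and its nonzero subobjects are monoform.
\item $\ASupp M=\ASupp L\cup\ASupp(M/L)$ for every subobject $L$ of $M$.
\item The sets $\ASupp M$ form a basis of the topology. If $H$ is monoform, the sets $\ASupp H'$ with $0\neq H'\subset H$ form a neighborhood basis of $\overline{H}$.
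\item Every object of the Serre subcategory generated by a class $\mcS$ has a finite filtration whose factors are subquotients of objects of $\mcS$.
\end{enumerate}
\end{Prop}

For open $\Phi$, the subcategory $\ASupp^{-1}\Phi$ is Serre and its atom support is $\Phi$. Hence a skeletally small $\mcA$ is classified by atoms if and only if
\begin{equation}\label{eq:class}
\ASupp M\subset\ASupp\mcX\quad\Longrightarrow\quad M\in\mcX
\end{equation}
for all objects $M$ and all Serre subcategories $\mcX$.

The next observation is implicit in the proof of \cite[Proposition 3.5]{K2}.

\begin{Lem}\label{Lem:TD}
For a monoform object $H$, we have
\[
\ASupp H\setminus\{\overline{H}\}=\bigcup_{0\neq N\subset H}\ASupp(H/N).
\]
In particular, $\ASpec\mcA$ is a $T_D$-space.
\end{Lem}

\begin{proof}
An atom in $\ASupp H$ is represented by a subobject of some $H/N$. If $N=0$, this atom is $\overline{H}$. If $N\neq0$, it is not $\overline{H}$, since $H$ is monoform. Both inclusions follow.
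\end{proof}

\begin{Lem}\label{Lem:critical}
Let $\mcX$ be a Serre subcategory.
\begin{enumerate}
\item An $\mcX$-critical object $H$ is monoform, and $\ASupp H\setminus\ASupp\mcX=\{\overline{H}\}$.
\item A noetherian object $M\notin\mcX$ has an $\mcX$-critical quotient.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) No nonzero subobject $N$ of $H$ lies in $\mcX$, since $H/N\in\mcX$ and $H\notin\mcX$. Therefore $H$ is monoform and $\overline{H}\notin\ASupp\mcX$. The other atoms of $\ASupp H$ lie in $\ASupp\mcX$ by Lemma \ref{Lem:TD}.

(2) As in \cite[Lemma 4.2]{K1}, take $N$ maximal such that $M/N\notin\mcX$.
\end{proof}

\section{Atom spectrum and Ziegler spectrum}
\label{sec:Ziegler}

In this section and the next, $\mcA$ is a skeletally small abelian category.

We use the following standard facts (see \cite{Herzog,Krause}). The category $\Ind\mcA$ is a locally coherent Grothendieck category, and $\mcA$ is its subcategory of finitely presented objects. It is closed under kernels, cokernels, and extensions. Every object of $\Ind\mcA$ is the directed union of its finitely generated subobjects, and a finitely generated subobject of an object of $\mcA$ lies in $\mcA$.

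Let $\Zg$ be the set of isomorphism classes of indecomposable injective objects of $\Ind\mcA$, and write $E(-)$ for injective hulls.

\begin{Thm}[Herzog \cite{Herzog}, Krause \cite{Krause}]\label{Thm:HK}
The sets $\mcO(M)=\{I\in\Zg\mid\Hom(M,I)\neq0\}$ with $M\in\mcA$ form a basis of a topology on $\Zg$. The map $\mcX\mapsto\bigcup_{M\in\mcX}\mcO(M)$ is a bijection from the Serre subcategories of $\mcA$ to the open subsets of $\Zg$.
\end{Thm}

This space is the Ziegler spectrum of $\Ind\mcA$. Part of \cite[Theorem 5.9]{K1} holds without any chain condition.

\begin{Prop}\label{Prop:embedding}
The rule $\iota(\overline{H})=E(H)$ defines a topological embedding $\iota\colon\ASpec\mcA\to\Zg$ such that $\iota^{-1}\mcO(M)=\ASupp M$ for all $M\in\mcA$. Every point of its image is locally closed in $\Zg$.
\end{Prop}

\begin{proof}
Let $H$ be monoform in $\mcA$. Every nonzero subobject of $H$ in $\Ind\mcA$ contains a nonzero subobject lying in $\mcA$. Hence $H$ is uniform in $\Ind\mcA$, and $E(H)$ is indecomposable. For the same reason, two monoform objects of $\mcA$ have isomorphic injective hulls exactly when they define the same atom. So $\iota$ is well defined and injective.

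If $\overline{H}\in\ASupp M$, then a nonzero subquotient of $M$ embeds in $E(H)$, and injectivity gives $\Hom(M,E(H))\neq0$. Conversely, let $f\colon M\to E(H)$ be nonzero. Since $H$ is essential in $E(H)$, some finitely generated subobject $M'$ of $f^{-1}(H)$ has nonzero image in $H$. Both $M'$ and $f(M')$ lie in $\mcA$, so $\overline{H}\in\ASupp M$. This proves the formula, which implies that $\iota$ is an embedding.

Let $I\in\Zg$. A nonzero morphism $H\to I$ is either a monomorphism, and then $I\cong E(H)$, or it vanishes on a nonzero subobject $N\in\mcA$. Moreover $E(H)\notin\mcO(H/N)$ by Lemma \ref{Lem:TD}. Thus $\mcO(H)\setminus\{E(H)\}$ is the union of the open sets $\mcO(H/N)$.
\end{proof}

The following proof adapts the maximality argument behind Cohen's criterion for noetherian rings \cite{Cohen}. One-sided versions of that criterion are studied in \cite{Reyes}.

\begin{Prop}\label{Prop:Cohen}
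If $\mcA$ is not noetherian, then some $I\in\Zg$ has no nonzero subobject lying in $\mcA$.
\end{Prop}

\begin{proof}
Let $M\in\mcA$ have a strictly ascending infinite chain of subobjects. Its union in $\Ind\mcA$ is not finitely generated. The union of a chain of subobjects which are not finitely generated is again not finitely generated. By Zorn's lemma, $M$ has a subobject $N$ which is maximal among those that are not finitely generated. Then $C=M/N$ is not in $\mcA$, while all its proper quotients are. Since $\mcA$ is closed under extensions, no nonzero subobject of $C$ lies in $\mcA$.

Suppose that $L_1,L_2\subset C$ are nonzero and $L_1\cap L_2=0$. A nonzero finitely generated subobject of $L_1$ embeds in $C/L_2\in\mcA$, so it lies in $\mcA$. This is impossible. Hence $C$ is uniform and $E(C)\in\Zg$. If $0\neq L\subset E(C)$ and $L\in\mcA$, then a nonzero finitely generated subobject of $L\cap C$ lies in $\mcA$, which is again impossible.
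\end{proof}

\section{Proof of Main Theorem 1}
\label{sec:main}

We prove parts (1) and (2) here. Part (3) is proved in Section \ref{sec:poset}.

\begin{Thm}\label{Thm:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mcA$ is classified by atoms.
\item[(b)] If $M\in\mcA$ and $\mcX$ is maximal among the Serre subcategories not containing $M$, then there is an $\mcX$-critical object.
\item[(c)] Every nonempty locally closed subset of $\Zg$ meets the image of $\iota$.
\end{enumerate}
Under these conditions, the image of $\iota$ is the set of locally closed points of $\Zg$, and $\ASupp M$ is compact for every $M\in\mcA$.
\end{Thm}

\begin{proof}
(a)$\Rightarrow$(b). By \eqref{eq:class}, there is an atom $\overline{H}\in\ASupp M\setminus\ASupp\mcX$. The Serre subcategory $\{L\mid\overline{H}\notin\ASupp L\}$ contains $\mcX$ and does not contain $M$, so it equals $\mcX$. By Lemma \ref{Lem:TD}, $H$ is $\mcX$-critical.

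(b)$\Rightarrow$(a). Let $\mcY$ be a Serre subcategory and $M\notin\mcY$. By Zorn's lemma there is $\mcX\supset\mcY$ which is maximal among the Serre subcategories not containing $M$. Let $H$ be $\mcX$-critical. By maximality, $M$ lies in the Serre subcategory generated by $\mcX$ and $H$. Each subquotient of $H$ lies in $\mcX$ or is isomorphic to a nonzero subobject of $H$. By Proposition \ref{Prop:basic} (4), $M$ has a finite filtration with factors of these two kinds. The second kind occurs because $M\notin\mcX$. Hence $\overline{H}\in\ASupp M$, whereas $\overline{H}\notin\ASupp\mcY$ by Lemma \ref{Lem:critical}. This proves \eqref{eq:class}.

(a)$\Leftrightarrow$(c). The map $\mcX\mapsto\ASupp\mcX$ is the bijection of Theorem \ref{Thm:HK} followed by the surjection $U\mapsto\iota^{-1}U$. The latter is injective if and only if every nonempty difference of two open subsets of $\Zg$ meets the image of $\iota$.

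The description of the image follows from (c) and Proposition \ref{Prop:embedding}. Finally, suppose $\ASupp M\subset\bigcup_i\ASupp N_i$. By \eqref{eq:class}, $M$ lies in the Serre subcategory generated by the $N_i$, hence in that generated by finitely many of them. Their atom supports cover $\ASupp M$.
\end{proof}

\begin{Thm}\label{Thm:noetherian}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mcA$ is noetherian.
\item[(b)] There is an $\mcX$-critical object for every Serre subcategory $\mcX\neq\mcA$.
\item[(c)] $\mcA$ is classified by atoms and $\ASpec\mcA$ is scattered.
\item[(d)] $\mcA$ is classified by atoms and $\ASpec\mcA$ is sober.
\item[(e)] $\iota\colon\ASpec\mcA\to\Zg$ is a homeomorphism.
\end{enumerate}
\end{Thm}

\begin{proof}
(a)$\Rightarrow$(b) is Lemma \ref{Lem:critical} (2).

(b)$\Rightarrow$(c). Theorem \ref{Thm:criterion} shows that $\mcA$ is classified by atoms. Let $Z$ be a nonempty closed subset and put $\mcX=\ASupp^{-1}(\ASpec\mcA\setminus Z)$. Then $\mcX\neq\mcA$. For an $\mcX$-critical object $H$, Lemma \ref{Lem:critical} gives $Z\cap\ASupp H=\{\overline{H}\}$. So $Z$ has an isolated point.

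(c)$\Rightarrow$(d) holds because scattered spaces are sober.

(d)$\Rightarrow$(e). Let $I\in\Zg$. Consider the Serre subcategory $\mcX=\{M\in\mcA\mid\Hom(M,I)=0\}$ and the closed set $Z=\ASpec\mcA\setminus\ASupp\mcX$. By \eqref{eq:class},
\begin{equation}\label{eq:Z}
Z\cap\ASupp M\neq\emptyset\quad\Longleftrightarrow\quad I\in\mcO(M).
\end{equation}
In particular $Z\neq\emptyset$. Suppose that $Z$ meets both $\ASupp M$ and $\ASupp N$. There is $L\in\mcA$ with $I\in\mcO(L)\subset\mcO(M)\cap\mcO(N)$. Then $\ASupp L$ meets $Z$ and is contained in $\ASupp M\cap\ASupp N$. Thus $Z$ is irreducible, and so $Z=\cl\{\overline{H}\}$ for a monoform object $H$.

By \eqref{eq:Z} there is a nonzero morphism $f\colon H\to I$. If $0\neq N\subset H$ in $\mcA$, the open set $\ASupp(H/N)$ does not contain $\overline{H}$. It is therefore disjoint from $Z$, and $\Hom(H/N,I)=0$. Hence $f$ is a monomorphism and $I\cong E(H)$. So the embedding $\iota$ is surjective.

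(e)$\Rightarrow$(a) follows from Proposition \ref{Prop:Cohen}.
\end{proof}

\section{In the case of Grothendieck categories}
\label{sec:Grothendieck}

Let $X$ be an arbitrary topological space. We construct a Grothendieck category whose objects are families of vector spaces indexed by $X$, with extra structure that forces their supports to be open. Building objects by repeatedly attaching copies of other objects is an idea used in \cite{K2}, and the trees below resemble the spaces of finite sequences of Arhangel'ski\u{\i} and Franklin \cite{AF}. The topology of $X$ enters through reduced products.

Let $Q$ be the quiver with vertex set $X$ and with one arrow $a=(x,y,n)$ from $s(a)=x$ to $t(a)=y$ for all $x\neq y$ and $n\in\mathbb{Z}_{\geq0}$. Let $Q_x$ be the set of arrows with source $x$. A subset of $Q_x$ is \emph{large} if it contains
\[
Q_x(V,n)=\{(x,y,m)\mid y\in V\setminus\{x\},\ m\geq n\}
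\]
for some open $V\ni x$ and some $n$. (If $x$ is isolated, every subset is large.) A finite intersection of large sets is large, and a large set remains large after one arrow is removed. A statement holds for \emph{almost all} $a\in Q_x$ if it holds on a large set.

For a family $M=(M_x)_{x\in X}$ of $k$-vector spaces, put
\[
R_xM=\Big(\prod_{a\in Q_x}M_{t(a)}\Big)\Big/\{(m_a)\mid m_a=0\text{ for almost all }a\}.
\]
The functor $R_x$ is a filtered colimit of products, so it is exact.

\begin{Def}
Let $\mcB$ be the category of families $M=(M_x)_{x\in X}$ equipped with linear maps
\[
\partial_a\colon M_{t(a)}\to M_{s(a)}\quad(a\text{ an arrow}),\qquad
\gamma_x\colon M_x\to R_xM\quad(x\in X).
\]
Morphisms are the families of linear maps commuting with all $\partial_a$ and $\gamma_x$. Let $\mcG(X)$ be the subcategory of those $M$ in which every element $m\in M_x$, for every $x$, satisfies the following conditions.
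\begin{enumerate}
\item[(G1)] If $(m_a)$ represents $\gamma_x(m)$, then for almost all $a\in Q_x$ we have $\partial_am_a=m$ and $\partial_bm_a=0$ for all $b\neq a$ with $t(b)=t(a)$.
\item[(G2)] For some $n$, every composite of $n$ maps of the form $\partial_b$ annihilates $m$.
\end{enumerate}
We put $\supp M=\{x\in X\mid M_x\neq0\}$.
\end{Def}

Condition (G1) does not depend on the representative.

\begin{Prop}\label{Prop:Groth}
$\mcG(X)$ is a Grothendieck category in which kernels, cokernels, and direct sums are computed at each vertex. The support of each of its objects is open.
\end{Prop}

\begin{proof}
Since $R_x$ is exact, $\mcB$ has kernels and cokernels computed at each vertex, and it is abelian. The natural maps $\bigoplus_iR_xM^i\to R_x(\bigoplus_iM^i)$ show that it also has direct sums computed at each vertex. Hence filtered colimits are exact. A subobject of $M$ is a family of subspaces $N_x\subset M_x$ which is stable under all $\partial_a$ and has the following property: if $m\in N_x$ and $(m_a)$ represents $\gamma_x(m)$, then $m_a\in N_{t(a)}$ for almost all $a$. Conditions (G1) and (G2) pass to subobjects and quotients. They pass to direct sums because finite intersections of large sets are large.

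Let $\kappa=\max(|X|,\aleph_0)$ and $M\in\mcG(X)$. For every element $m$ of every $M_x$, fix a representative $(m_a)$ of $\gamma_x(m)$. The closure of one element under the operations $\partial_a$ and $m\mapsto m_a$ has at most $\kappa$ elements, and it spans a subobject. So the objects of total dimension at most $\kappa$ generate $\mcG(X)$. They form a set up to isomorphism.

If $0\neq m\in M_x$, then (G1) gives $m_a\neq0$ for all $a$ in some $Q_x(V,n)$. Hence $V\subset\supp M$.
\end{proof}

We write paths from left to right. The end of a path $p$ is $t(p)$, and $\eps$ denotes a path of length zero.

\begin{Def}
An \emph{$x$-tree} is a set $T$ of paths starting at $x$ such that $T$ contains $\eps$, is closed under initial segments, and for each $p\in T$ contains $pa$ for almost all $a\in Q_{t(p)}$.

For an $x$-tree $T$, let $(H_T)_y$ have a basis $\{e_p\mid p\in T,\ t(p)=y\}$, and put $e_p=0$ for $p\notin T$. For $p\in T$, define
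\[
\partial_be_p=\begin{cases}e_q&\text{if }p=qb,\\0&\text{if $p$ does not end with $b$,}\end{cases}
\qquad
\gamma_{t(p)}(e_p)=\text{the class of }(e_{pa})_{a\in Q_{t(p)}}.
\]
\end{Def}

Conditions (G1) and (G2) hold for the basis elements, hence for their linear combinations. So $H_T\in\mcG(X)$. The intersection of two $x$-trees is an $x$-tree, and an inclusion $T'\subset T$ of $x$-trees gives a subobject $H_{T'}\subset H_T$. For $p\in T$, the set $T_p=\{q\mid pq\in T\}$ is a $t(p)$-tree.

\begin{Lem}\label{Lem:tree}
Let $T$ be an $x$-tree.
\begin{enumerate}
\item Every nonzero subobject of $H_T$ contains $H_{T'}$ for some $x$-tree $T'\subset T$. In particular it contains $e_\eps$, and $H_T$ is uniform.
\item If $T'$ is a $y$-tree, then $H_T$ and $H_{T'}$ have a common nonzero subobject if and only if $x=y$.
\item For $p\in T$, the object $H_{T_p}$ is a quotient of $H_T$. It is a proper quotient if $p\neq\eps$.
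\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let a subobject $N$ contain a nonzero element $m=\sum_q\lambda_qe_q$ at some vertex. Choose $p=a_1\cdots a_n$ of maximal length with $\lambda_p\neq0$. Among the paths of length at most $n$ ending at $t(p)$, only $p$ has $p$ as a final segment. Hence
\begin{equation}\label{eq:root}
\partial_{a_1}\cdots\partial_{a_n}m=\lambda_pe_\eps.
\end{equation}
Thus $e_\eps\in N$. By the description of subobjects above, $T'=\{q\in T\mid e_q\in N\}$ is an $x$-tree.

(2) If $x=y$, use $H_{T\cap T'}$. Conversely, \eqref{eq:root} shows that an element of $H_T$ at some vertex which is killed by all $\partial_b$ is a multiple of $e_\eps$. So for a nonzero subobject of $H_T$, the vertex $x$ is the only one at which there is a nonzero element killed by all $\partial_b$. The same holds for $H_{T'}$ and $y$.

(3) Send $e_{pq}$ to $e_q$, and all other basis elements to zero. This commutes with the maps $\partial_b$, and with $\gamma$ on the elements $e_{pq}$. Suppose that $r\in T$ does not begin with $p$. Then $ra$ begins with $p$ only when $ra=p$, which happens for at most one arrow $a$. So the map also commutes with $\gamma$ on $e_r$. It is surjective, and it kills $e_\eps$ when $p\neq\eps$.
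\end{proof}

\begin{Lem}\label{Lem:key}
Let $M\in\mcG(X)$.
\begin{enumerate}
\item If $M\neq0$, then $M$ has a subobject isomorphic to $H_T$ for some tree $T$.
\item We have $x\in\supp M$ if and only if $H_T$ is a subquotient of $M$ for some $x$-tree $T$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By (G2) there are $x\in X$ and $0\neq m_\eps\in M_x$ such that $m_\eps$ is killed by all $\partial_b$. We construct an $x$-tree $T$ and elements $m_p\in M_{t(p)}$ for $p\in T$, by induction on the length of $p$. Given $m_p$, choose a representative $(m_{pa})_a$ of $\gamma_{t(p)}(m_p)$. Put $pa$ into $T$ for those $a$ which satisfy the equations in (G1). These $a$ form a large set. By construction, $e_p\mapsto m_p$ is a morphism $H_T\to M$. Its kernel does not contain $e_\eps$, so it is zero by Lemma \ref{Lem:tree} (1).

(2) The condition is clearly sufficient. Let $x\in\supp M$, and let $N$ be the sum of all subobjects of $M$ which vanish at $x$. Then $N_x=0$, so $M/N\neq0$. By (1), $M/N$ has a subobject $N'/N\cong H_T$, where $T$ is a tree starting at some vertex. Since $N'\supsetneq N$, we have $N'_x\neq0$. Therefore some $p\in T$ ends at $x$. Now $T_p$ is an $x$-tree, and $H_{T_p}$ is a subquotient of $M$ by Lemma \ref{Lem:tree} (3).
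\end{proof}

The \emph{Gabriel spectrum} of a Grothendieck category is the set of isomorphism classes of its indecomposable injective objects. Its open subsets are the sets $\{I\mid\Hom(M,I)\neq0\text{ for some }M\in\mcX\}$, where $\mcX$ is a localizing subcategory, that is, a Serre subcategory closed under direct sums.

\begin{Thm}\label{Thm:GX}
Let $X$ be a topological space, and let $X_{\mathrm{lc}}$ be its subspace of locally closed points.
\begin{enumerate}
\item The map $\mcX\mapsto\bigcup_{M\in\mcX}\supp M$ is an isomorphism from the lattice of localizing subcategories of $\mcG(X)$ to the lattice of open subsets of $X$.
\item The Gabriel spectrum of $\mcG(X)$ is homeomorphic to $X$.
\item There is a homeomorphism $\ASpec\mcG(X)\cong X_{\mathrm{lc}}$ which sends $\ASupp M$ to $X_{\mathrm{lc}}\cap\supp M$ for every $M$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $V$ be open. The objects supported in $V$ form a localizing subcategory. For $x\in V$, the paths from $x$ with all vertices in $V$ form an $x$-tree $T$, and $\supp H_T=V$. So the union of the supports in this subcategory is $V$.

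Conversely, let $\mcX$ be localizing, let $V$ be the union of the supports of its objects, and suppose $\supp M\subset V$. Let $N$ be the largest subobject of $M$ in $\mcX$. Then $M/N$ has no nonzero subobject in $\mcX$. If $M/N\neq0$, it contains $H_T$ for some $x$-tree $T$, and $x\in V$. By Lemma \ref{Lem:key} (2), $H_{T'}\in\mcX$ for some $x$-tree $T'$. Then $H_{T\cap T'}$ is a nonzero subobject of $M/N$ in $\mcX$, a contradiction. Hence $M\in\mcX$.

(2) By Lemma \ref{Lem:tree}, the injective hull $E_x=E(H_T)$ of the object of an $x$-tree is indecomposable and depends only on $x$, and different points give nonisomorphic objects. By Lemma \ref{Lem:key} (1), every indecomposable injective object has this form. If $x\in\supp M$, then $\Hom(M,E_x)\neq0$ by Lemma \ref{Lem:key} (2) and injectivity. Conversely, the image of a nonzero morphism $M\to E_x$ meets $H_T$ nontrivially. It therefore contains $e_\eps$, and $M_x\neq0$. Now (1) identifies the two topologies.

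(3) We claim that $x\in X_{\mathrm{lc}}$ if and only if $H_T$ is monoform for some $x$-tree $T$.

Suppose that $U\ni x$ and $U\setminus\{x\}$ are open. The paths from $x$ all of whose later vertices lie in $U\setminus\{x\}$ form an $x$-tree $T$, and $(H_T)_x=ke_\eps$. By Lemma \ref{Lem:tree} (1), every nonzero subobject of $H_T$ is nonzero at $x$, and every proper quotient vanishes at $x$. So $H_T$ is monoform.

Conversely, suppose that $H_T$ is monoform. No path $p\neq\eps$ of $T$ ends at $x$, since otherwise $H_T$ and its proper quotient $H_{T_p}$ would have a common nonzero subobject. Hence
\[
\supp H_T\setminus\{x\}=\bigcup_{\eps\neq p\in T}\supp H_{T_p},
\]
which is open. This proves the claim.

Every monoform object contains some $H_T$, which is then monoform. By the claim and Lemma \ref{Lem:tree} (2), we obtain a bijection $x\mapsto\alpha_x$ from $X_{\mathrm{lc}}$ to $\ASpec\mcG(X)$. Fix an $x$-tree $T$ with $H_T$ monoform. Every representative of $\alpha_x$ contains $H_{T'}$ for some $x$-tree $T'$. Conversely, every such $H_{T'}$ contains the representative $H_{T\cap T'}$ of $\alpha_x$. So Lemma \ref{Lem:key} (2) shows that $\alpha_x\in\ASupp M$ if and only if $x\in\supp M$. The supports of objects are exactly the open subsets of $X$, so the bijection is a homeomorphism.
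\end{proof}

\begin{Cor}\label{Cor:TD}
Conditions (1), (2), and (3) of Main Theorem 2 are equivalent.
\end{Cor}

\begin{proof}
If $X$ is a $T_D$-space, then $X_{\mathrm{lc}}=X$, and $\mcG(X)$ satisfies (3) by Theorem \ref{Thm:GX}. Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{Lem:TD}.
\end{proof}

\begin{ex}
Every $T_1$-space is a $T_D$-space. Thus $\mathbb{R}$ with its usual topology is an atom spectrum, and it classifies the localizing subcategories of $\mcG(\mathbb{R})$. If $X$ is the indiscrete space with two points, then $\mcG(X)$ has two indecomposable injective objects and no atom. This recovers \cite[Theorem 1.5]{K2}.
\end{ex}

\section{Abelian categories from directed categories}
\label{sec:directed}

The remaining results use one construction, which we describe in this section. It follows the duality of Roos \cite{Roos}, in which noetherian categories arise as opposites of categories of finitely presented modules.

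Let $\Lambda$ be a $k$-linear category with a set $X$ of objects. A \emph{module} is a $k$-linear functor $M$ from $\Lambda$ to vector spaces. We put $\supp M=\{x\mid M(x)\neq0\}$ and $P_x=\Lambda(x,-)$. A finitely generated module is \emph{coherent} if all its finitely generated submodules are finitely presented. Coherent modules are closed under finite direct sums, kernels, cokernels, and finitely generated submodules.

We call $\Lambda$ \emph{coherent} if every $P_x$ is coherent. The finitely presented modules then form a skeletally small abelian category $\fmod\Lambda$, in which the subobjects are the finitely generated submodules. We call $\Lambda$ \emph{directed} if $\Lambda(x,x)=k$ for all $x$ and every composite $x\to y\to x$ with $y\neq x$ is zero.

\begin{Prop}\label{Prop:directed}
Let $\Lambda$ be coherent and directed, and put $\mcA_\Lambda=(\fmod\Lambda)^{\mathrm{op}}$.
\begin{enumerate}
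\item Each $P_x$ is monoform in $\mcA_\Lambda$, and $x\mapsto\overline{P_x}$ is a bijection $X\to\ASpec\mcA_\Lambda$. It identifies $\supp M$ with $\ASupp M$.
\item The sets $\supp(P_x/N)$, where $N$ is a proper finitely generated submodule of $P_x$, form a neighborhood basis of $x$.
\item Suppose that there is no infinite sequence $x_0,x_1,\ldots$ with $x_i\neq x_{i+1}$ and $\Lambda(x_i,x_{i+1})\neq0$ for all $i$. Then $\mcA_\Lambda$ is noetherian.
\end{enumerate}
\end{Prop}

\begin{proof}
The words ``submodule'' and ``quotient'' refer to $\fmod\Lambda$. Their roles are exchanged in $\mcA_\Lambda$.

(1) Proper submodules of $P_x$ vanish at $x$, and nonzero quotients do not. So $P_x$ and a proper submodule have no common nonzero quotient. This says that $P_x$ is monoform in $\mcA_\Lambda$.

Let $H$ be any monoform object of $\mcA_\Lambda$. It is uniform there, so it is not the sum of two proper submodules. Since $H$ is a finite sum of images of modules $P_x$, it is a quotient of a single $P_x$. Thus $\overline{H}=\overline{P_x}$.

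Suppose that $x\neq y$, and let $C$ be a common quotient of $P_x$ and $P_y$, with generators $u\in C(x)$ and $v\in C(y)$. Then $v=fu$ and $u=gv$ for some $f\colon x\to y$ and $g\colon y\to x$. Hence $u=gfu=0$, and $C=0$. So $\overline{P_x}\neq\overline{P_y}$.

Finally, $\overline{P_x}\in\ASupp M$ if and only if a nonzero quotient of $P_x$ is a subquotient of $M$. This is equivalent to $M(x)\neq0$.

(2) This follows from (1) and Proposition \ref{Prop:basic} (3).

(3) The artinian objects of $\fmod\Lambda$ form a Serre subcategory, so it is enough to show that each $P_x$ is artinian. By well-founded induction, assume this for all $y\neq x$ with $\Lambda(x,y)\neq0$. Every proper finitely generated submodule of $P_x$ is a quotient of a finite direct sum of such $P_y$, and so it is artinian. Therefore $P_x$ is artinian.
\end{proof}

\section{In the case of partially ordered sets}
\label{sec:poset}

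The Alexandroff topology on a partially ordered set has the upward closed subsets as its open sets. In this section and the next, $\Lambda$ is given by a quiver, arrows act by being appended to paths, and $\langle a\rangle$ denotes the submodule of $P_{s(a)}$ generated by an arrow $a$.

\begin{Thm}\label{Thm:poset}
Let $X$ be a partially ordered set.
\begin{enumerate}
\item There is a skeletally small abelian category $\mcA$ which is classified by atoms and whose atom spectrum is $X$ with the Alexandroff topology. If $X$ has no maximal element, then $\mcA$ has no nonzero noetherian object.
\item If $X$ satisfies the ascending chain condition, then $\mcA$ is noetherian. Otherwise, $X$ is not the specialization order of the atom spectrum of any noetherian abelian category.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Take the quiver with vertex set $X$ which has countably infinitely many arrows $x\to y$ whenever $x<y$, and no other arrows. Its $k$-linear path category $\Lambda$ is directed. Every module $M$ has the standard projective resolution
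\[
0\to\bigoplus_aP_{t(a)}\otimes_kM(s(a))\to\bigoplus_xP_x\otimes_kM(x)\to M\to0.
\]
Hence submodules of projective modules are projective, and $\Lambda$ is coherent. Put $\mcA=\mcA_\Lambda$.

Let $N$ be a proper finitely generated submodule of $P_x$. There is a finite set $F$ of arrows with source $x$ such that $N\subset N_F=\bigoplus_{a\in F}\langle a\rangle$. For each $y>x$ there is an arrow $b\colon x\to y$ outside $F$, and $P_y\cong\langle b\rangle$ embeds in $P_x/N_F$. This has two consequences.

First, $\supp(P_x/N)=\{y\mid y\geq x\}$. By Proposition \ref{Prop:directed}, the topology of $\ASpec\mcA$ is the Alexandroff topology.

Second, the Serre subcategory generated by $P_x/N$ contains $P_x/N_F$ and all $P_y$ with $y>x$. It therefore contains $N_F\cong\bigoplus_{a\in F}P_{t(a)}$, and hence $P_x$.

Now let $\mcX$ be a Serre subcategory and suppose $\supp M\subset\ASupp\mcX$. For each $x\in\supp M$, some nonzero quotient of $P_x$ lies in $\mcX$, and so $P_x\in\mcX$. The module $M$ is a quotient of a finite direct sum of these $P_x$. Hence $M\in\mcX$, which proves \eqref{eq:class}.

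A nonzero noetherian object of $\mcA$ has a simple quotient. The atom support of a simple object is an open point, that is, a maximal element of $X$.

(2) The first assertion follows from Proposition \ref{Prop:directed} (3). The second is known \cite{K2}. It also follows from Theorem \ref{Thm:noetherian}, since an infinite strictly ascending chain in the specialization order is a subspace with no isolated point.
\end{proof}

\section{In the case of second countable spaces}
\label{sec:countable}

By Theorems \ref{Thm:criterion} and \ref{Thm:noetherian}, the atom spectrum of a noetherian abelian category is scattered and has a basis of compact open subsets. These properties are familiar from the Ziegler spectrum. For second countable spaces there is no further restriction.

\begin{Thm}\label{Thm:countable}
A second countable space $X$ is the atom spectrum of a noetherian abelian category if and only if it is scattered and has a basis of compact open subsets.
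\end{Thm}

\begin{proof}
Only sufficiency remains. Let $\rho(x)$ be the Cantor--Bendixson rank of $x$. For each $x$, choose a member $B_x\ni x$ of a fixed countable basis such that all other points of $B_x$ have rank less than $\rho(x)$. The set $B_x$ determines $x$, so $X$ is countable. Choose a neighborhood basis
\[
B_x\supset U_x^0\supset U_x^1\supset\cdots
\]
of $x$ consisting of compact open sets. If $y\in U_x^n\setminus\{x\}$, then $x\notin B_y$. Hence $U_x^n\setminus\{x\}$ is open.

Write $(\bigcap_nU_x^n)\setminus\{x\}$ as the union of finite sets $F_x^0\subset F_x^1\subset\cdots$. The set $(U_x^n\setminus U_x^{n+1})\cup F_x^n$ is compact and lies in $U_x^n\setminus\{x\}$. Cover it by finitely many sets $U_y^m\subset U_x^n\setminus\{x\}$. For each pair $(y,m)$ used in this cover, introduce an arrow $a\colon x\to y$ with labels $\ell(a)=n$ and $\mu(a)=m$.

In the resulting quiver, every arrow lowers the rank. For each $x$ and $n$, only finitely many arrows with source $x$ have $\ell(a)<n$. Moreover
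\begin{equation}\label{eq:cover}
U_x^n\setminus\{x\}=\bigcup_{s(a)=x,\ \ell(a)\geq n}U_{t(a)}^{\mu(a)}.
\end{equation}
Indeed, each point of the left side lies in $U_x^j\setminus U_x^{j+1}$ or in $F_x^j$ for some $j\geq n$.

Let $\Lambda$ be the $k$-linear path category modulo the relations $ab=0$ for all consecutive arrows $a,b$ with $\ell(b)<\mu(a)$. It is directed, and the paths containing no such pair form a basis of it. Put
\[
N_x^n=\bigoplus_{s(a)=x,\ \ell(a)<n}\langle a\rangle,\qquad P_x^n=P_x/N_x^n.
\]
The basis of paths shows that $\langle a\rangle\cong P_{t(a)}^{\mu(a)}$. It also shows that every proper finitely generated submodule of $P_x$ lies in some $N_x^n$.

We prove by induction on $\rho(x)$ that $P_x$ is coherent and that $\supp P_x^n=U_x^n$ for all $n$. Let $a$ be an arrow with source $x$. The module $\langle a\rangle$ is the quotient of the coherent module $P_{t(a)}$ by a finitely generated submodule, so it is coherent. Hence every $N_x^n$ is coherent, and so is $P_x$. Furthermore,
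\[
\supp P_x^n=\{x\}\cup\bigcup_{s(a)=x,\ \ell(a)\geq n}\supp P_{t(a)}^{\mu(a)}=U_x^n
\]
by the induction hypothesis and \eqref{eq:cover}.

By Proposition \ref{Prop:directed}, the category $\mcA_\Lambda$ is noetherian, and the sets $U_x^n$ form a neighborhood basis of $x$ in $\ASpec\mcA_\Lambda$. Thus $\ASpec\mcA_\Lambda$ is homeomorphic to $X$.
\end{proof}

A lattice is \emph{strongly atomic} if for all $u<v$ there is an element $w\leq v$ which covers $u$.

\begin{Cor}
A complete lattice with countably many compact elements is the lattice of Serre subcategories of a noetherian abelian category if and only if it is distributive, algebraic, and strongly atomic.
\end{Cor}

\begin{proof}
The distributive algebraic lattices are exactly the lattices of open subsets of sober spaces $X$ with a basis of compact open subsets \cite{HL}. Such a space is second countable if the lattice has countably many compact elements. In a $T_0$-space, an open set $W$ covers an open subset $V$ if and only if $W\setminus V$ is one point. So the lattice is strongly atomic if and only if $X$ is scattered. Now apply Theorems \ref{Thm:criterion}, \ref{Thm:noetherian}, and \ref{Thm:countable}.
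\end{proof}

\section{In the case of compact Hausdorff spaces}
\label{sec:Skula}

The \emph{Skula topology} of a topology $\tau$ has as a basis the differences of two $\tau$-open sets. A Hausdorff space is a \emph{Skula space} if its topology arises in this way. A compact Hausdorff space is Skula if and only if its Boolean algebra of clopen subsets is generated by a well-founded sublattice \cite[Theorem 2.1]{BBK}. The following theorem shows that this condition is an obstruction to realizability, and that it is the only one for such spaces.

\begin{Thm}\label{Thm:Skula}
The following conditions on a compact Hausdorff space $X$ are equivalent.
\begin{enumerate}
\item[(a)] $X$ is the atom spectrum of a skeletally small abelian category which is classified by atoms.
\item[(b)] $X$ is the atom spectrum of a noetherian abelian category.
\item[(c)] $X$ is a Skula space.
\end{enumerate}
\end{Thm}

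\begin{proof}
Hausdorff spaces are sober, so (a) and (b) are equivalent by Theorem \ref{Thm:noetherian}.

(b)$\Rightarrow$(c). Let $X=\ASpec\mcA$ with $\mcA$ noetherian. By compactness, $X=\ASupp M$ for some object $M$. Put $\mcS=\{\ASupp N\mid N\subset M\}$. The members of $\mcS$ are compact and open by Theorem \ref{Thm:criterion}, so they are clopen. Let $\tau$ be the topology with subbasis $\mcS$.

We have $\ASupp(N+N')=\ASupp N\cup\ASupp N'$, and $M$ is noetherian. So every subfamily of $\mcS$ has a finite subfamily with the same union. By Alexander's subbasis theorem, every subset of $X$ is $\tau$-compact. In particular, every $\tau$-open set is a finite union of finite intersections of members of $\mcS$, and so it is clopen in $X$. Therefore the Skula topology of $\tau$ is contained in the given topology.

Let $\alpha\neq\beta$ be points of $X$. Choose $N\subset M$ maximal such that $\ASupp N$ contains neither point. Then $M/N\neq0$, so $M/N$ has a monoform subobject $H$ by \cite[Theorem 2.9]{K1}. Exchanging $\alpha$ and $\beta$ if necessary, assume $\overline{H}\neq\beta$. As $X\setminus\{\beta\}$ is open, $H$ has a nonzero subobject $N'/N$ with $\beta\notin\ASupp(N'/N)$. Thus $\beta\notin\ASupp N'$, and the maximality of $N$ gives $\alpha\in\ASupp N'$.

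Hence $\tau$ is $T_0$, and its Skula topology is Hausdorff. A Hausdorff topology contained in a compact topology is equal to it. So $X$ is a Skula space.

(c)$\Rightarrow$(b). Let $X$ carry the Skula topology of $\tau$. Then $\tau$ is $T_0$. It is also noetherian and sober, as is known from \cite{Hoffmann}; we recall the argument. Every $\tau$-open set is closed in $X$, hence compact, so $\tau$ is noetherian. If $C$ is an irreducible $\tau$-closed set, its nonempty relatively $\tau$-open subsets are closed in $X$ and have the finite intersection property. A common point of them is a generic point of $C$.

From now on, closed sets and closures refer to $\tau$. Let $\Lambda(x,y)=k$ if $y\in\cl\{x\}$, and $\Lambda(x,y)=0$ otherwise, with composition given by multiplication in $k$. This category is directed. For a closed set $C$, let $k_C$ be the module with value $k$ on $C$ and zero elsewhere, with identity maps inside $C$. Then $P_x=k_{\cl\{x\}}$. The closed sets are exactly the finite unions of closures of points. Hence the finitely generated submodules of $k_C$ are the modules $k_D$ with $D\subset C$ closed.

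We show by noetherian induction that each $k_C$ is coherent. This is clear for $C=\emptyset$. If $C=\cl\{x\}$, then $k_C$ is projective and its proper finitely generated submodules are coherent, so it is coherent. Otherwise $C=C_1\cup C_2$ for proper closed subsets $C_1$ and $C_2$. Then $k_C$ is the cokernel of a morphism $k_{C_1\cap C_2}\to k_{C_1}\oplus k_{C_2}$ of coherent modules.

Thus $\Lambda$ is coherent. Since $\tau$ is noetherian and $T_0$, Proposition \ref{Prop:directed} (3) shows that $\mcA_\Lambda$ is noetherian. By Proposition \ref{Prop:directed} (2), the sets $\cl\{x\}\setminus D$ with $D\subsetneq\cl\{x\}$ closed form a neighborhood basis of $x$ in $\ASpec\mcA_\Lambda$. They also form a neighborhood basis of $x$ in the Skula topology of $\tau$.
\end{proof}

\begin{Cor}\label{Cor:nonreal}
There is a scattered space with a basis of compact open subsets which is the atom spectrum of a Grothendieck category, but not of a locally noetherian one.
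\end{Cor}

\begin{proof}
There is a scattered compact Hausdorff space which is not a Skula space, by Bonnet and Rubin \cite[Theorem 3.4]{BR} or Dow and Watson \cite[Example 1]{DW}. Like every scattered compact Hausdorff space, it has a basis of clopen subsets. Apply Corollary \ref{Cor:TD}, Theorem \ref{Thm:Skula}, and \cite[Proposition 5.3]{K1}.
\end{proof}

\end{document}
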